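\documentclass[11pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\q}{\mathbf q}
\newcommand{\lin}{\mathbf l}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\SL}{\mathrm{SL}}
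\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Systems of one quadratic and several linear forms]{Asymptotic distribution for systems of one quadratic and several linear forms at integral vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the integral vectors of norm less than $T$ at which a non-degenerate quadratic form $\q$ on $\RR^n$ and $k$ independent linear forms $\lin_i$ take values in prescribed intervals. Assume that no nonzero combination of $\q$ and the products $\lin_i\lin_j$ is rational. Assume also that the restriction of $\q$ to the common kernel of the $\lin_i$, which may be degenerate, has $p\ge1$ positive and $q\ge1$ negative squares. We show that the count is asymptotic to the expected multiple of $T^{n-k-2}$ whenever $\max(p,q)\ge3$, and that this range is optimal. In signatures $(2,1)$ and $(2,2)$ we prove an asymptotic formula under a Diophantine condition, with an additional term coming from certain rational subspaces. For $k=1$ this extends a theorem of Han, Lim and Mallahi-Karai to degenerate kernels and to these two signatures.
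\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification 2020:} 11H55, 11P21, 37A17.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Margulis' solution of the Oppenheim conjecture \cite{Mar}, a non-degenerate indefinite quadratic form $\q$ in $n\ge3$ variables has dense values on $\ZZ^n$ unless it is proportional to a rational form. The quantitative problem is to show that the number of $v\in\ZZ^n$ with $\|v\|<T$ and $\q(v)\in I$ is asymptotic to $C(\q)|I|T^{n-2}$. Dani and Margulis \cite{DM} proved the lower bound. Eskin, Margulis and Mozes \cite{EMM} proved the upper bound outside the signatures $(2,1)$ and $(2,2)$, and showed that it can fail in these two. Under Diophantine conditions, and with a correction for certain rational subspaces, signature $(2,2)$ was settled in \cite{EMM2} and signature $(2,1)$ by Kim \cite{Kim}. See also \cite{LMWY,KO}.

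\subsection{Systems of quadratic and linear forms}
Let $\q(v)=\langle v,v\rangle$ be a non-degenerate quadratic form on $\RR^n$. Orthogonal complements are taken with respect to $\q$. Let $\lin=(\lin_1,\dots,\lin_k)$ consist of linearly independent linear forms, and put
\[
V=\ker\lin,\qquad d=n-k,\qquad V_0=V\cap V^\perp,\qquad r=\dim V_0 .
\]
Let $p$ and $q$ be the numbers of positive and negative squares of $\q|_V$, so that $d=p+q+r$. Let $\I$ be the real span of $\q$ and the products $\lin_i\lin_j$. We consider two conditions.
\begin{enumerate}
\item[(A)] The form $\q|_V$ is indefinite, that is, $p,q\ge1$.
\item[(B)] The space $\I$ contains no nonzero form with rational coefficients.
\end{enumerate}
Condition (B) is necessary for $(\q,\lin)(\ZZ^n)$ to be dense in $\RR^{1+k}$. After the work of Dani and Margulis \cite{DM2} in three variables, Gorodnik \cite{Go} proved density under (A) and (B) for $k=1$ and $n\ge4$. For general $k$, Dani \cite{Da} treated almost all $\lin$, and Sargent \cite{Sar2} proved density under (A) and (B) when $r=0$ and $d\ge3$. Sargent suggested that non-degeneracy of $\q|_V$ could be replaced by $p+q\ge3$.

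For a bounded open interval $I$ and a product $J\subset\RR^k$ of such intervals, put
\[
\N_{T,I,J}(\q,\lin)=\#\{v\in\ZZ^n:\ \|v\|<T,\ \q(v)\in I,\ \lin(v)\in J\}.
\]
The case $k=1$ of the following question was posed by Han, Lim and Mallahi-Karai \cite{HLM}.

\begin{question}
For which systems satisfying {\rm(A)} and {\rm(B)} is $\N_{T,I,J}(\q,\lin)$ asymptotic to a constant times $|I|\,|J|\,T^{n-k-2}$?
\end{question}

They proved the asymptotic formula when $k=1$, $r=0$ and $\max(p,q)\ge3$. They left open the pairs with $r=1$, called type II there, and suggested that signature $(2,2)$ might be accessible under a Diophantine condition. Counting results for several linear forms are known for almost every system \cite{BGH}, and on a fixed level set of a rational $\q$ \cite{Sar}.

\subsection{Statement of results}
Suppose that (A) holds and $p+q\ge3$. On the cone $\mathcal C=\{v\in V:\q(v)=0\}$ let $\sigma$ be the Leray measure, defined away from $V_0$ by $dv=d\sigma\,d\q\,d\lin$, with $\sigma(V_0)=0$. It is the product of a Lebesgue measure on $V_0$ and the invariant measure of degree $p+q-2>0$ on the light cone of $V/V_0$. Hence
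\[
C(\q,\lin)=\sigma\{v:\|v\|<1\}
\]
is positive and finite. Our first result allows any number of linear forms and any radical $V_0$.

\begin{theorem}\label{thm:main}
Assume {\rm(A)}, {\rm(B)} and $\max(p,q)\ge3$. Then
\[
\lim_{T\to\infty}\frac{\N_{T,I,J}(\q,\lin)}{T^{n-k-2}}=C(\q,\lin)\,|I|\,|J|.
\]
\end{theorem}

For the remaining signatures of rank at least three we use a quantitative form of (B). Here $\|P\|$ is the largest absolute value of a coefficient of $P$.
\begin{enumerate}
\item[(D)] There is $A_0>0$ such that $\dist(P,\I)\ge A_0^{-1}\|P\|^{-A_0}$ for every nonzero integral quadratic form $P$.
\end{enumerate}
By Liouville's inequality, (D) follows from (B) when $\q$ and $\lin$ have algebraic coefficients. It also holds for almost every system (Remark \ref{rem:ae}).

When $p+q\ge3$, call a subspace $M\subset V$ of dimension $d-2$ \emph{exceptional} if $M\subset E\subset M^\perp$ for some rational subspace $E$. Let $E_M$ be the largest such $E$. An exceptional subspace is totally isotropic, so it can exist only if $\max(p,q)=2$. We show in Lemma \ref{lem:exc} that there are at most countably many, and that the limit
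\[
c_M(I,J)=\lim_{T\to\infty}T^{-(n-k-2)}\,\#\{v\in E_M\cap\ZZ^n:\ \|v\|<T,\ \q(v)\in I,\ \lin(v)\in J\}
\]
exists and is given by a Haar measure.

\begin{theorem}\label{thm:low}
Suppose that $(p,q)$ is $(2,1)$, $(1,2)$ or $(2,2)$.
\begin{enumerate}
\item If {\rm(B)} holds, then $\liminf_{T\to\infty}T^{-(n-k-2)}\N_{T,I,J}(\q,\lin)\ge C(\q,\lin)|I|\,|J|$.
\item If {\rm(D)} holds, then
\[
\lim_{T\to\infty}\frac{\N_{T,I,J}(\q,\lin)}{T^{n-k-2}}=C(\q,\lin)\,|I|\,|J|+\sum_{M\ \mathrm{exceptional}}c_M(I,J),
\]
and the series converges.
\end{enumerate}
\end{theorem}

In particular, $(\q,\lin)(\ZZ^n)$ is dense whenever (A) and (B) hold and $p+q\ge3$. The series can have infinitely many nonzero terms (Example \ref{ex}). The next theorem shows that the range in Theorem \ref{thm:main} is optimal and that (D) cannot be replaced by (B). Write $\q^g=\q\circ g$ and $\lin^g=\lin\circ g$.

\begin{theorem}\label{thm:sharp}
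Assume {\rm(A)} and $\max(p,q)\le2$, and let $0\in I$, $0\in J$. For all $g$ in a dense $G_\delta$ subset of $\GL_n(\RR)$, the system $(\q^g,\lin^g)$ satisfies {\rm(B)}, has no exceptional subspace if $p+q\ge3$, and
\[
\limsup_{T\to\infty}T^{-(n-k-2)}\N_{T,I,J}(\q^g,\lin^g)=\infty .
\]
\end{theorem}

\begin{remark}
Let $k=1$. The three theorems cover all pairs satisfying (A) and (B) with $n\ge4$. If $r=0$ and $(p,q)=(2,2)$, then $M^\perp=M\oplus V^\perp$, so the extra term vanishes unless $I\times J$ meets the parabola $(\q,\lin)(V^\perp)$. If $r=1$, then $M^\perp\subset V$, so it vanishes unless $0\in J$.
\end{remark}

\begin{remark}
For $p=q=1$ we prove only the negative result of Theorem \ref{thm:sharp}. In that case the volume of the region is itself of order $T^{n-k-2}\log T$. We do not treat semidefinite $\q|_V$, and we obtain no error term. The proofs also apply to $k=0$, where the results are known. For $k=0$, condition (D) is that of \cite{Kim}, whereas \cite{EMM2} only restricts approximation by split forms.
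\end{remark}

\subsection{Strategy of proof}
As in \cite{EMM}, the count is expressed through averages of a Siegel transform, which is dominated by the height function $\alpha$. We average over translates $a_tu_\xi\ZZ^n$ of a unipotent group, rather than of a compact group, and we cut these into arcs lying in orbits of a group $H\cong\SO(2,1)^\circ$. This reduces degenerate kernels to non-degenerate ones, apart from a region near $V_0$ which is estimated separately. It also removes the need to list intermediate subgroups.

For $H$, the first moment of $\alpha$ is critical. Our main estimate is the tail bound
\[
\vol\{\xi\in B:\alpha(a_tu_\xi\ZZ^n)\ge e^\lambda\}\ll e^{-\lambda-\delta\min(\lambda,|t-\lambda|)} .
\]
Moments of order less than one are controlled by a height function of Benoist--Quint type \cite{BQ}, as in \cite{Sar,HLM}. They show that height $e^\lambda$ is mostly reached through a subspace that is contracted at the maximal rate during the last $\lambda$ units of time. If $\max(p,q)\ge3$, this is a condition of codimension two on $\xi$. Otherwise we show that such subspaces are rare under (D). The use of an avoidance estimate at the critical exponent is due to Kim \cite{Kim}, and its derivation from quantitative non-divergence in an auxiliary representation appears in Kim and Oh \cite{KO}. Those proofs use a bound on the number of nearly isotropic rational subspaces. No such bound holds here, and Proposition \ref{prop:top} takes its place.

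\subsection{Outline of the paper}
Section \ref{sec:equi} proves equidistribution, and Section \ref{sec:siegel} computes the mean of a Siegel transform on the orbit closure. Section \ref{sec:bounds} contains the bounds for $\alpha$ that hold for all lattices, and Section \ref{sec:dioph} those that use (D). Theorems \ref{thm:main} and \ref{thm:low} are proved in Section \ref{sec:count}, and Theorem \ref{thm:sharp} in Section \ref{sec:counter}. In Sections \ref{sec:equi}--\ref{sec:count} we assume (A) and $p+q\ge3$.

\section{Equidistribution results}\label{sec:equi}

\subsection{Preliminaries: frames and lattices}
A \emph{frame} consists of isotropic vectors $e_+,e_-$ with $\langle e_+,e_-\rangle=1$, a subspace $\Xi$ orthogonal to both, and a vector $e_0\in\Xi$ with $\q(e_0)\ne0$. Put $x_\pm(v)=\langle v,e_\mp\rangle$. Let $a_t$ multiply $e_\pm$ by $e^{\pm t}$ and fix their orthogonal complement. For $\xi\in\Xi$ put
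\[
u_\xi v=v+x_-(v)\xi-\big(\langle v,\xi\rangle+\tfrac12\q(\xi)x_-(v)\big)e_+ .
\]
These maps preserve $\q$, and $u_\xi u_{\xi_1}=u_{\xi+\xi_1}$, $a_tu_\xi=u_{e^t\xi}a_t$. Write
\[
V_1=\RR e_+\oplus\RR e_0\oplus\RR e_-,\quad W=V_1^\perp,\quad \Xi'=\Xi\cap W,\quad H=\SO(V_1)^\circ,\quad u(\zeta)=u_{\zeta e_0}.
\]
The groups $H$ and $\SL(V_1)$ act trivially on $W$.

The frame is \emph{standard} if $V=\RR e_+\oplus\Xi\oplus\RR e_-$. Then $a_t$ and $u_\xi$ also preserve $\lin$, we have $\dim\Xi=d-2$, and $\q|_\Xi$ has $p-1$ positive and $q-1$ negative squares. Every vector of $\mathcal C\setminus V_0$ occurs as $e_+$, and as $e_-$, in some standard frame.

In estimates involving a frame we use a Euclidean norm for which $e_+,e_0,e_-$ are orthonormal and perpendicular to $W$. Implied constants may depend on the frame and on the bounded sets in which parameters range. The weights of $a_t$ on $\bigwedge^i\RR^n$ lie in $\{-1,0,1\}$, so
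\begin{equation}\label{eq:lip}
e^{-\tau}\|w\|\ll\|a_\tau u_\xi w\|\ll e^\tau\|w\|\qquad(w\in\textstyle\bigwedge^i\RR^n,\ \tau\ge0,\ \xi\text{ bounded}).
\end{equation}
In a finite-dimensional representation of $H$, write $w=w^\circ+w'$, where $w^\circ$ is $H$-fixed and $w'$ lies in the invariant complement. The positive-weight part of $u(\zeta)w'$ is a polynomial in $\zeta$ which vanishes identically only if $w'=0$. Thus
\begin{equation}\label{eq:sup}
\sup_{0\le\zeta\le1}\|a_\tau u(\zeta)w\|\gg\|w^\circ\|+e^\tau\|w'\|\qquad(\tau\ge0).
\end{equation}
In $\bigwedge^i\RR^n$ the two components are perpendicular and the polynomial has degree at most two. So for $w'\neq0$,
\begin{equation}\label{eq:good}
|\{\zeta\in[0,1]:\|a_\tau u(\zeta)w'\|\le x\|w'\|\}|\ll(xe^{-\tau})^{1/2}.
\end{equation}

For a lattice $\Delta$ and a $\Delta$-rational subspace $E$, let $w_E$ be the exterior product of a basis of $E\cap\Delta$, with $w_{\{0\}}=1$. Put $\alpha(\Delta)=\max_E\|w_E\|^{-1}\ge1$. We use the following standard facts.
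\begin{enumerate}
\item[(F1)] $\|gw_{E\cap F}\|\,\|gw_{E+F}\|\le\|gw_E\|\,\|gw_F\|$ for $g\in\GL_n(\RR)$; see \cite[Lemma 5.6]{EMM}.
\item[(F2)] A subset of $\Delta$ that lies in a fixed bounded set and spans $E$ has $O(\|w_E\|^{-1})$ elements. Indeed, $E\cap\Delta$ then has a fundamental domain of bounded diameter.
\item[(F3)] For $N\ge1$, at most $O(N^{2^n})$ subspaces satisfy $\|w_E\|\le N/\alpha(\Delta)$. Indeed, a reduced basis of $\Delta$ shows that nonzero vectors of $\bigwedge^i\Delta$ have norm $\gg1/\alpha(\Delta)$.
\item[(F4)] (Kleinbock--Margulis \cite[Theorem 5.2]{KM}.) Let $\mathcal L$ be a lattice in a Euclidean space $\cR$, let $B$ be a ball, and let $x\mapsto g(x)\in\GL(\cR)$ be polynomial. Suppose that $\sup_B\|g(x)w_\cE\|\gg1$ for every $\mathcal L$-rational $\cE\ne0$. Then the proportion of $x\in B$ for which $g(x)\mathcal L$ has a nonzero vector of norm at most $\vep$ is $O(\vep^c)$. Here $c>0$ depends only on the dimensions and the degree.
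\end{enumerate}

\subsection{Intermediate subalgebras}
For $\QQ\subset\CC$ the conclusion of the next lemma appears in Sargent \cite{Sar2}, who also argues with Galois conjugates. We shall need it for another pair of fields as well.

\begin{lemma}\label{lem:alg}
Let $\FF\subset\KK$ be fields of characteristic zero, with $\KK$ algebraically closed. Let $\KK^n=V_1\oplus W$, where $V_1$ is a non-degenerate quadratic space of dimension three, and let $\Lie h=\Lie{so}(V_1)$ act as zero on $W$. Suppose that no nonzero quadratic form defined over $\FF$ is $\Lie h$-invariant. Then every Lie subalgebra $\Lie f\subset\Lie{gl}_n(\KK)$ that is defined over $\FF$ and contains $\Lie h$ contains $\Lie{sl}(V_1)$.
\end{lemma}

\begin{proof}
A subspace is defined over $\FF$ exactly when it is stable under $\mathrm{Aut}(\KK/\FF)$. So we may assume that $\Lie f$ is generated by the conjugates of $\Lie h$ under this group. Then $\Lie f$ is perfect. The space of $\Lie f$-invariant quadratic forms is defined over $\FF$, hence is zero. In particular there is no nonzero invariant linear form.

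Let $S=\KK^n/W'$ be a simple quotient $\Lie f$-module. Some conjugate of $\Lie h$ acts nontrivially on $S$. After conjugating $W'$ we may assume that $\Lie h$ does. Then $W'\subset W$, and $S=V_1\oplus\bar W$ with $\bar W=W/W'$.

Suppose that $\Lie{sl}(V_1)\not\subset\Lie f$. The five-dimensional irreducible $\Lie h$-module occurs exactly once in $\Lie{gl}_n(\KK)$, as the complement of $\Lie h$ in $\Lie{sl}(V_1)$. So it does not occur in the image $\bar{\Lie f}$ of $\Lie f$ in $\Lie{gl}(S)$. Decomposing under $\Lie h$, we find that $\bar{\Lie f}$ is spanned by $\Lie h$, the centralizer $\Lie c$ of $\Lie h$ in $\bar{\Lie f}$, and the maps
\[
X_{x,a}(y,z)=(\ell(z)x,\ \langle x,y\rangle w),\qquad x\in V_1,\quad a=(\ell,w)\in\cA,
\]
for some subspace $\cA\subset\bar W^*\oplus\bar W$. The elements of $\Lie c$ are block diagonal and scalar on $V_1$, and they normalize the span of the $X_{x,a}$.

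The $V_1$-block of $[X_{x,a},X_{x,a'}]$ is $(\ell(w')-\ell'(w))\langle x,\cdot\rangle x$. It has no five-dimensional component, so $\ell(w')=\ell'(w)$ for all $a,a'\in\cA$. The sum of $V_1$ and the projection of $\cA$ to $\bar W$ is $\bar{\Lie f}$-invariant, so this projection is onto. These two facts show that $\cA=\{(-\beta(w,\cdot),w):w\in\bar W\}$ for a symmetric bilinear form $\beta$ on $\bar W$.

An $\Lie h$-invariant form $c\langle y,y\rangle+\beta'(z,z)$ is annihilated by all $X_{x,a}$ if and only if $\beta'=c\beta$. These forms make up a line, which is preserved by $\Lie c$ and hence by $\bar{\Lie f}$. As $\Lie f$ is perfect, it annihilates this line. Pulling back to $\KK^n$ gives a nonzero invariant quadratic form, a contradiction.
\end{proof}

\subsection{Orbit closures}
Fix a standard frame, and let $\I_1$ be the space of $H$-invariant quadratic forms. It is spanned by $\q$ and the forms whose radical contains $V_1$.

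\begin{lemma}\label{lem:slice}
If $P\circ u_{\xi'}^{-1}\in\I_1$ for all $\xi'\in\Xi'$, then $P\in\I$. Consequently, for a fixed ball $B\subset\Xi$ and all quadratic forms $P$,
\[
\sup_{\xi\in B}\dist(P\circ u_\xi^{-1},\I_1)\gg\dist(P,\I).
\]
\end{lemma}

\begin{proof}
For each $\xi'$ there is $c$ such that the radical of $P-c\q$ contains $u_{\xi'}^{-1}V_1$. This space contains $e_0$, so $c=P(e_0)/\q(e_0)$ does not depend on $\xi'$. The spaces $u_{\xi'}^{-1}V_1$ span $V$, so $P-c\q$ is a quadratic form in $\lin$. The left side of the inequality is therefore a seminorm in $P$ with kernel contained in $\I$, which proves the inequality.
\end{proof}

\begin{theorem}[Ratner, Shah]\label{thm:RS}
Let $\Delta=g\ZZ^n$ with $g\in\SL_n(\RR)$. There is a connected closed subgroup $L\supset H$ such that $\overline{H\Delta}=L\Delta$ carries an $L$-invariant probability measure $m$ \cite{Ra}. The Lie algebra of $g^{-1}Lg$ is defined over $\QQ$ \cite[Proposition 3.2]{Sh1}. For every bounded interval $S$ and bounded continuous function $\psi$ \cite[Theorem 1.4]{Sh2},
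\[
\lim_{t\to\infty}\int_S\psi(a_tu(\zeta)\Delta)\,d\zeta=|S|\int\psi\,dm .
\]
\end{theorem}

The last assertion is stated in \cite{Sh2} for integral $t$. The real case follows because $\{a_s:0\le s\le1\}$ is compact and preserves $m$.

\begin{corollary}\label{cor:generic}
Assume {\rm(B)}. For almost every $\xi'\in\Xi'$ the lattice $\Delta=u_{\xi'}\ZZ^n$ satisfies $L\supset\SL(V_1)$, and no nonzero element of the dual lattice $\Delta^*$ vanishes on $V_1$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:slice}, outside countably many proper algebraic subsets of $\Xi'$, the space $\I_1$ contains no nonzero form that is rational on $\Delta$. Lemma \ref{lem:alg} for $\QQ\subset\CC$ then gives $L\supset\SL(V_1)$. If $\ell\in\Delta^*$ vanishes on $V_1$, then $\ell^2\in\I_1$, so $\ell=0$.
\end{proof}

\section{Siegel integral formula on the orbit closure}\label{sec:siegel}

Write $\widetilde\phi(X)=\sum_{v\in X}\phi(v)$. We use Weyl's equidistribution theorem in the following form, which follows from Poisson summation. Let $\Gamma$ be a lattice in a Euclidean space $E$, let $\mathrm{pr}$ be a projection onto a subspace $M$, and let $G$ be the closure of the image of $\Gamma$ in $E/M$. Then, vaguely on $M\times G$,
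\begin{equation}\label{eq:weyl}
R^{-\dim M}\sum_{v\in\Gamma}\delta_{(\mathrm{pr}(v)/R,\ v+M)}\ \longrightarrow\ \text{a Haar measure}\qquad(R\to\infty).
\end{equation}
If no nonzero element of $\Gamma^*$ vanishes on $M$, then $G=E/M$ and the limit is the Lebesgue measure on $M\times E/M\cong E$ for which $\Gamma$ has covolume one.

The next proof identifies an invariant measure by counting in large regions, in the spirit of Veech \cite{Ve}.

\begin{proposition}\label{prop:siegel}
Let $\Delta$ be as in Corollary \ref{cor:generic}. If $\phi\ge0$ is continuous with compact support in $\{x_->0\}$, then $\int\widetilde\phi\,dm=\int_{\RR^n}\phi$.
\end{proposition}

\begin{proof}
For $0\ne\ell\in\Delta^*$ the analytic function $g\mapsto\ell(g^{-1}e_+)$ on $L$ is not identically zero. Hence, for $m$-almost every $X$, no nonzero element of $X^*$ vanishes at $e_+$.

The maps $g_\beta v=v+\beta x_-(v)e_+$ lie in $\SL(V_1)$. Put
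\[
\Phi_R(X)=\frac1R\int_0^R\widetilde\phi(g_\beta X)\,d\beta,\qquad \psi(v)=\int_\RR\phi(g_\beta v)\,d\beta .
\]
The function $\psi$ is continuous and compactly supported on $\RR^n/\RR e_+$. Its integrand vanishes unless $\beta=-x_+(v)/x_-(v)+O(1)$. By \eqref{eq:weyl} with $M=\RR e_+$, for almost every $X$,
\[
\Phi_R(X)\longrightarrow\int_{\RR^n/\RR e_+}x_-\,\psi=\int_{\RR^n}\phi .
\]
Since $m$ is $g_\beta$-invariant, Fatou's lemma gives $\int\widetilde\phi\,dm\ge\int\phi$. For $K>0$, concavity gives $\int\min(\widetilde\phi,K)\,dm\le\int\min(\Phi_R,K)\,dm$. Let $R\to\infty$, using bounded convergence, and then let $K\to\infty$. This proves the opposite inequality.
\end{proof}

Write $\xi=\zeta e_0+\xi'$ and apply Theorem \ref{thm:RS} for almost every $\xi'$. Bounded and monotone convergence then give the following.

\begin{corollary}\label{cor:trunc}
Assume {\rm(B)}. For $\phi$ as above and every box $B\subset\Xi$,
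\[
\lim_{K\to\infty}\ \lim_{t\to\infty}\int_B\min\big(\widetilde\phi(a_tu_\xi\ZZ^n),K\big)\,d\xi=\vol(B)\int_{\RR^n}\phi .
\]
\end{corollary}

\section{Upper bounds for horospherical averages of the $\alpha$-function}\label{sec:bounds}

In this section the frame is arbitrary, $\Delta$ is any unimodular lattice, and $h$ is any number with $h\ge\alpha(\Delta)$. No implied constant depends on $\Delta$ or $h$. Put $\Delta(t,\zeta)=a_tu(\zeta)\Delta$ and
\[
\pi_\Delta(t,\lambda)=e^\lambda\,\big|\{\zeta\in[0,1]:\alpha(\Delta(t,\zeta))\ge he^\lambda\}\big| .
\]
Note that $\pi_\Delta(t,\lambda+c)\le e^c\pi_\Delta(t,\lambda)$ for $c\ge0$, and that $\pi_\Delta(t,\lambda)=0$ for $\lambda>t+O(1)$.

A closed interval has \emph{level $t$} if its length lies in $[e^{-t}/2,e^{-t}]$. It can be subdivided into intervals of any level $t'\ge t$.

\subsection{Reduction to a Benoist--Quint function}
The following construction is a variant of that in \cite{BQ}, with an extra scale parameter $h$.

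\begin{proposition}\label{prop:BQ}
Let $0<\vep\le1/8$. There is a function $f(t,\zeta)\ge h$ with $f(0,0)=h$ and the following properties, in which the constants may depend on $\vep$.
\begin{enumerate}
\item[(i)] $\alpha(\Delta(t,\zeta))\ll f(t,\zeta)$.
\item[(ii)] $f(t+\tau,\zeta_1)\ll e^\tau f(t,\zeta)$ if $\tau\ge0$ and $|\zeta-\zeta_1|\le e^{-t}$.
\item[(iii)] If $\frac12\le\gamma\le1-2\vep$, $\tau\ge0$, $S$ has level $t$ and $\zeta_0\in S$, then
\[
\frac1{|S|}\int_Sf(t+\tau,\zeta)^\gamma d\zeta\ll e^{-(1-\gamma-\vep)\tau}f(t,\zeta_0)^\gamma+h^\gamma .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta\le1/2$ be chosen below, and put $\theta_E=\theta^{i(n-i)}$ for a $\Delta$-rational $E$ of dimension $i$. Call $E$ \emph{admissible} if $\|w_E^\circ\|<\theta_E/h$. As $\|w_E\|\ge1/h$, an admissible $E$ has $0<i<n$ and $\|w'_E\|\ge1/(2h)$. For $g\in H$ put
\[
\varphi_E(g)=\frac{\theta_E}{\|gw'_E\|},\qquad f(g)=\max\Big(h,\ \max_{E\text{ admissible}}\varphi_E(g)\Big),
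\]
and let $f(t,\zeta)=f(a_tu(\zeta))$. Then $f(0,0)=h$. A non-admissible $E$ has $\|gw_E\|\ge\theta_E/h$, so (i) holds. By \eqref{eq:lip}, left multiplication by $a_\tau u(\zeta)$ with $|\zeta|\le1$ changes each $\varphi_E$ by a factor of at most $C_0e^\tau$ in either direction. This gives (ii).

Let $\gamma\in[\frac12,1]$ and $\|w'\|=1$. By \eqref{eq:lip} and \eqref{eq:good},
\[
\int_0^1\|a_\tau u(\zeta)w'\|^{-\gamma}d\zeta\ll e^{-\gamma\tau}+\int_{ce^{-\tau}}^{e^\tau}x^{-\gamma-1}(xe^{-\tau})^{1/2}dx .
\]
So the left side is at most $C_1(1+\tau)e^{-(1-\gamma)\tau}$. The constants $C_0,C_1$ depend only on the frame. Choose $\tau_0>0$ such that $e^{\tau_0}$ is an integer and $nC_0C_1(1+\tau_0)\le e^{\vep\tau_0}$. Put $\Theta=C_0^2e^{2\tau_0}$.

Fix $g\in H$, and call an admissible $E$ \emph{dominant} if $\varphi_E(g)\ge f(g)/\Theta$. We claim that, for $\theta$ small in terms of $\Theta$, there is at most one dominant subspace of each dimension. Put $\rho=f(g)/h\geq1$ and
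\[
|E|=\theta_E^{-1}\big(\|w_E^\circ\|+\rho\|gw'_E\|\big).
\]
Then $|E|\ge1/h$ for every $E$, and $|E|\le2\Theta/h$ for dominant $E$. Let $E\ne F$ have the same dimension. By \eqref{eq:good} there is $\zeta\in[0,1]$ such that $\|a_{\log\rho}u(\zeta)gw_U\|\gg\theta_U|U|$ for both $U=E\cap F$ and $U=E+F$. The reverse inequality holds for all $U$. Since $\theta_E\theta_F\le\theta^2\theta_{E\cap F}\theta_{E+F}$, (F1) gives
\[
|E\cap F|\,|E+F|\ll\theta^2|E|\,|F|
\]
with a constant depending only on the frame. If both are dominant, then $1\ll\theta^2\Theta^2$. This proves the claim.

By the choice of $\Theta$, only $h$ and the dominant subspaces matter in the maximum defining $f(a_{\tau_0}u(\zeta)g)$ for $|\zeta|\le1$. Hence
\[
\int_0^1f(a_{\tau_0}u(\zeta)g)^\gamma d\zeta\le nC_1(1+\tau_0)e^{-(1-\gamma)\tau_0}f(g)^\gamma+h^\gamma .
\]
Put $b_j=\int_0^1f(a_{j\tau_0}u(\zeta)g)^\gamma d\zeta$. Cut $[0,1]$ into intervals of length $e^{-j\tau_0}$ and apply the last inequality on each of them. We get $b_{j+1}\le e^{-(1-\gamma-\vep)\tau_0}b_j+h^\gamma$. Iteration, together with (ii), proves (iii).
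\end{proof}

Taking $t=0$ in (iii) gives, for $t,\lambda\ge0$ and all small $\vep>0$,
\begin{equation}\label{eq:moment}
\int_0^1\big(f(t,\zeta)/h\big)^{1-2\vep}d\zeta\ll_\vep1,\qquad \pi_\Delta(t,\lambda)\ll_\vep e^{\vep\lambda}.
\end{equation}
For the second bound, apply the first with $\vep/2$.

\begin{lemma}\label{lem:late}
Let $0<\eta<1$, $0\le\lambda\le t$ and $s=t-\lambda$. Then
\[
\big|\{\zeta\in[0,1]:\alpha(\Delta(t,\zeta))\ge he^\lambda,\ \alpha(\Delta(s,\zeta))\ge he^{\eta\lambda}\}\big|\ll_\eta e^{-(1+\eta^2/16)\lambda}.
\]
\end{lemma}

\begin{proof}
Take $\vep=\eta^2/16$ and $\gamma=1-\eta/4$, and put $F(\zeta)=f(s,\zeta)/h$. Subdivide $[0,1]$ into intervals of level $s$. On those that meet the set, $F\gg e^{\eta\lambda}$. By (iii) and \eqref{eq:moment}, the measure of the set is
\[
\ll e^{-\gamma\lambda}\int_{F\gg e^{\eta\lambda}}\big(e^{-(1-\gamma-\vep)\lambda}F^\gamma+1\big)d\zeta
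\ll e^{-(1-\vep)\lambda-(1-2\vep-\gamma)\eta\lambda}+e^{-\gamma\lambda-\eta\lambda/2}.
\]
Since $1-2\vep-\gamma\ge\eta/8$, the lemma follows.
\end{proof}

\subsection{Subspaces contracted at the maximal rate}
Let $w$ be a Pl\"ucker vector of a subspace $E$. Its component of weight $-1$ is annihilated both by exterior multiplication with $e_-$ and by contraction with $x_+$. Therefore
\begin{equation}\label{eq:near}
\|a_\tau w\|\le Ne^{-\tau}\|w\|\quad\Longrightarrow\quad\dist(e_-,E)\ll Ne^{-\tau}\ \text{ and }\ \big\|x_+|_E\big\|\ll Ne^{-\tau}.
\end{equation}

\begin{lemma}\label{lem:sep}
Let $0\ne E\subset F$ have Pl\"ucker vectors $w,w_1$. Let $t\ge0$, $N\ge1$, and let $\xi,\xi_1\in\Xi$ be bounded. If $\|a_tu_\xi w\|\le Ne^{-t}\|w\|$ and $\|a_tu_{\xi_1}w_1\|\le Ne^{-t}\|w_1\|$, then
\[
|\q(\xi-\xi_1)|\ll Ne^{-t}\|\xi-\xi_1\| .
\]
\end{lemma}

\begin{proof}
This is trivial if $\|\xi-\xi_1\|\le e^{-t}$. Otherwise choose $s\in[0,t]$ such that $z=e^s(\xi_1-\xi)$ has norm $\asymp1$. By \eqref{eq:lip}, $a_{t-s}$ shrinks each of $a_su_\xi w$ and $a_su_{\xi_1}w_1$ by a factor $O(Ne^{s-t})$. By \eqref{eq:near}, $e_-$ is within $O(Ne^{s-t})$ of $a_su_\xi E$. Hence $u_ze_-$ is within $O(Ne^{s-t})$ of $a_su_{\xi_1}F$. On this last space $x_+$ has norm $O(Ne^{s-t})$. So $|\q(z)|=2|x_+(u_ze_-)|\ll Ne^{s-t}$, as required.
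\end{proof}

\begin{lemma}\label{lem:few}
Let $X$ be a lattice with $\alpha(X)\le Nh$, where $N\geq1$, and let $\lambda\ge0$. The set of $\xi$ in a bounded subset of $\Xi$ with $\alpha(a_\lambda u_\xi X)\ge he^\lambda$ is a union of $O(N^{2^n})$ sets. Each of them meets every translate of a fixed $\q$-definite subspace of $\Xi$ in a set of diameter $O(Ne^{-\lambda})$.
\end{lemma}

\begin{proof}
If $\|a_\lambda u_\xi w_E\|\le e^{-\lambda}/h$, then $1/(Nh)\le\|w_E\|\ll1/h$. By (F3) there are $O(N^{2^n})$ such $E$. For each of them apply Lemma \ref{lem:sep} with $F=E$.
\end{proof}

Let $B\subset\Xi$ be bounded, and let $B_1$ be a closed ball centred at $0$ that contains $B-[0,1]e_0$. With $h=\max_{\xi\in B_1}\alpha(u_\xi\Delta)\asymp\alpha(\Delta)$, put
\[
\Pi_\Delta(t,\lambda)=e^\lambda\vol\{\xi\in B:\alpha(a_tu_\xi\Delta)\ge he^\lambda\}.
\]
Fubini's theorem gives
\begin{equation}\label{eq:fub}
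\Pi_\Delta(t,\lambda)\le\int_{B_1}\pi_{u_\xi\Delta}(t,\lambda)\,d\xi .
\end{equation}

\begin{proposition}\label{prop:def}
If $\Xi$ contains a $\q$-definite plane, there is $\delta>0$ such that $\Pi_\Delta(t,\lambda)\ll e^{-\delta\lambda}$ for all $t,\lambda\ge0$.
\end{proposition}

\begin{proof}
We may assume that $s=t-\lambda\ge0$. By Lemma \ref{lem:late} and Fubini's theorem, the $\xi$ with $\alpha(a_su_\xi\Delta)\ge he^{\eta\lambda}$ contribute $O(e^{-\eta^2\lambda/16})$ to $\Pi_\Delta$. Cover $B$ by a grid of cubes of side $e^{-s}$. If a cube contains one of the remaining points $\xi_0$, put $X=a_su_{\xi_0}\Delta$. Then $a_tu_\xi\Delta=a_\lambda u_{e^s(\xi-\xi_0)}X$. By Lemma \ref{lem:few} with $N=e^{\eta\lambda}$, the set in question has relative measure $O(e^{(2^n+2)\eta\lambda-2\lambda})$ in the cube. Take $\eta=2^{-n-2}$.
\end{proof}

\subsection{Heights close to the maximum}
When $\lambda$ is close to $t$, the loss $e^{\vep\lambda}$ in \eqref{eq:moment} is too large. The next proposition moves the problem to an earlier time, with a loss depending only on $t-\lambda$.

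\begin{proposition}\label{prop:top}
There is a constant $c_0$ such that, for $\vep>0$, $s\ge1$ and $t\ge(n+1)s$,
\[
\pi_\Delta(t,t-s)\ll_\vep e^{\vep s}\,\pi_\Delta\big((n+1)s,\ ns-c_0\big)^{1/4}.
\]
\end{proposition}

\begin{proof}
Put $t_1=(n+1)s$ and $Y=\{\zeta\in[0,1]:\alpha(\Delta(t,\zeta))\ge he^{t-s}\}$. For a $\Delta$-rational $E$ let
\[
N_E(\tau,\zeta)=he^\tau\|a_\tau u(\zeta)w_E\| .
\]
By \eqref{eq:lip} and (F1), we have $N_E\gg1$ and $N_{E+F}\ll N_EN_F$. Also $N_E(\tau,\zeta)\ll N_E(\tau_1,\zeta_1)$ whenever $\tau\le\tau_1$ and $|\zeta-\zeta_1|\le e^{-\tau}$.

For each $\zeta\in Y$ choose $E_\zeta$ with $N_{E_\zeta}(t,\zeta)\le e^s$. It is nonzero because $t>s$. If an interval $S\subset[0,1]$ meets $Y$, let $F_S$ be the sum of the $E_\zeta$ with $\zeta\in S\cap Y$. At most $n$ summands are needed. So there is a constant $C_2$ such that, if $S$ has level $\tau\le t$,
\begin{equation}\label{eq:FS}
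N_{F_S}(\tau,\zeta)\le C_2e^{ns}\qquad(\zeta\in S).
\end{equation}
Let $f$ be as in Proposition \ref{prop:BQ}, and put $\Phi_\tau(S)=e^{\tau/2}\int_Sf(\tau,\zeta)^{1/2}d\zeta$. We claim that, for a suitable $C=C(\vep)\ge1$ and every $S$ of level $\tau\in[t_1,t]$ that meets $Y$,
\begin{equation}\label{eq:ind}
\Phi_t(S\cap Y)\le(Ce^{\vep ns})^{\dim F_S}\,\Phi_\tau(S).
\end{equation}

We use induction on $\dim F_S$. Let $\tau^*\in[\tau,t]$ be maximal such that $N_{F_S}(\tau^*,\zeta^*)\le C_2e^{ns}$ for some $\zeta^*\in S$. For $\zeta\in S\cap Y$ we have $E_\zeta\subset F_S$ and $N_{E_\zeta}(\tau^*,\zeta)\ll e^s$. As $\|w_E\|\ge1/h$ for all $E$, Lemma \ref{lem:sep} gives $|\zeta-\zeta^*|\ll e^{ns-\tau^*}$. So $S\cap Y$ lies in an interval $S'\subset S$ of some level $\tau'\in[\tau,\tau^*]$ with $\tau^*-\tau'\le ns+O(1)$. Fix $\zeta_0\in S\cap Y$. Property (ii) gives
\[
\Phi_{\tau'}(S')\asymp e^{-\tau'/2}f(\tau',\zeta_0)^{1/2}\ll e^{-\tau/2}f(\tau,\zeta_0)^{1/2}\asymp\Phi_\tau(S).
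\]
Put $\tau''=\min(t,\tau^*+1)$. We have $f(\tau',\zeta_0)\gg he^{\tau'-s}\ge he^{ns}\gg he^{\tau''-\tau'}$. So in (iii), applied with $\gamma=1/2$ to $S'$, the term $h^{1/2}$ is dominated by the other one. This yields
\[
\Phi_{\tau''}(S')\ll e^{\vep ns}\Phi_{\tau'}(S')\ll e^{\vep ns}\Phi_\tau(S).
\]
If $\tau''=t$, this proves \eqref{eq:ind}. Otherwise subdivide $S'$ into intervals $S''$ of level $\tau''$. If $S''$ meets $Y$, then $F_{S''}\subsetneq F_S$, by \eqref{eq:FS} and the maximality of $\tau^*$. Apply the induction hypothesis to each such $S''$ and add. This proves the claim.

Now subdivide $[0,1]$ into intervals of level $t_1$, and let $Y_1$ be the union of those meeting $Y$. On $Y_1$ we have $\alpha(\Delta(t_1,\zeta))\ge he^{ns-c_0}$ for a constant $c_0$ depending only on the frame. On $Y$ we have $f(t,\zeta)\gg he^{t-s}$. Sum \eqref{eq:ind}, and then use H\"older's inequality and \eqref{eq:moment}:
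\[
e^{t-s}|Y|\ll e^{\vep n^2s}e^{ns/2}\int_{Y_1}\big(f(t_1,\zeta)/h\big)^{1/2}d\zeta\ll e^{\vep(n^2+2n)s}\big(e^{ns}|Y_1|\big)^{1/2-2\vep}.
\]
Finally, $e^{ns}|Y_1|\ll\pi_\Delta(t_1,ns-c_0)\ll e^{\vep ns}$. Renaming $\vep$ finishes the proof.
\end{proof}

From now on we write $\mu=\min(\lambda,|t-\lambda|)$. Use \eqref{eq:moment} when $\lambda\le n(t-\lambda)$, and Proposition \ref{prop:top} together with \eqref{eq:moment} otherwise. The range $\lambda>t-1$ is covered by the remarks after the definition of $\pi_\Delta$. We obtain
\begin{equation}\label{eq:apriori}
\pi_\Delta(t,\lambda)\ll_\vep e^{\vep\mu}\qquad(t,\lambda\ge0).
\end{equation}

\section{Upper bounds under the Diophantine condition}\label{sec:dioph}

Fix a standard frame. For $N\ge2$, call $g\in\SL_n(\RR)$ \emph{$(A,N)$-generic} if $\|g\|\le N$ and
\[
\dist(P\circ g^{-1},\I_1)\ge(N\|P\|)^{-A}\quad\text{for every nonzero integral quadratic form }P .
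\]
This property persists when $N$ is increased.

For $0\le i\le n$ let $\cR=\bigwedge^i\RR^n\otimes\bigwedge^i\RR^n$, with its integral lattice $\cR_\ZZ$. Its irreducible $H$-constituents have dimension $1$, $3$ or $5$. Write $\cR=\cZ\oplus\cZ'$, where $\cZ$ is the sum of those of dimension $5$ and $\cZ'$ is the sum of the others. The irreducible $\Lie{sl}(V_1)$-constituents of $\cR$ have dimension $1$, $3$, $6$ or $8$. None of these is divisible by $5$. So $\cZ$ contains no nonzero $\Lie{sl}(V_1)$-submodule, even after extending scalars.

\begin{lemma}\label{lem:eff}
For every $A$ there is $A_1$ with the following property. If $g$ is $(A,N)$-generic and $\cE\subset\cR$ is a rational subspace of dimension $j\ge1$ with $\|w_\cE\|\le N$, then
\[
\dist\big(gw_\cE,\ (\textstyle\bigwedge^j\cZ)^H\big)\ge N^{-A_1}.
\]
\end{lemma}

\begin{proof}
Suppose not. Then, for some $i$ and $j$, there are sequences $N_l\geq2$, $g_l$, $\cE_l$ satisfying the hypotheses for which the distance is less than $N_l^{-l}$. We pass to Robinson's asymptotic field. Fix a non-principal ultrafilter on the indices, and read all inequalities along it. Let $\mathcal O$ be the ring of complex sequences with $|x_l|\le N_l^C$ for some $C$. Let $\Lie m$ be the ideal of those with $|x_l|\le N_l^{-C}$ for every $C$. Then $\KK=\mathcal O/\Lie m$ is a field containing $\CC$. It is algebraically closed, because the roots of a monic polynomial are bounded polynomially in its coefficients. Let $\FF\subset\KK$ be the field of fractions of the image of the integer sequences in $\mathcal O$.

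The sequence $g_l$ defines $g\in\SL_n(\KK)$. The sequence $w_{\cE_l}$ defines a nonzero vector over $\FF$ satisfying the Pl\"ucker relations, hence a subspace $\cE\neq0$ of $\cR_\KK$ defined over $\FF$. By our assumption, $g\cE$ lies in $\cZ_\KK$ and is stable under $\Lie h=\Lie{so}(V_1)$.

A nonzero quadratic form over $\FF$ is a multiple of a form $P$ given by nonzero integral forms $P_l$ with $\|P_l\|\le N_l^C$. By genericity, $P\circ g^{-1}\notin\I_1\otimes\KK$. So Lemma \ref{lem:alg} applies to the decomposition $g^{-1}V_1\oplus g^{-1}W$ of $\KK^n$ and to the stabilizer of $\cE$ in $\Lie{gl}_n(\KK)$. It shows that $g\cE$ is an $\Lie{sl}(V_1)$-submodule of $\cZ_\KK$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:avoid}
For every $A$ there are $\kappa,\delta>0$ with the following property. If $g$ is $(A,e^{\kappa\mu})$-generic, $\Delta=g\ZZ^n$ and $h\ge\alpha(\Delta)$, then $\pi_\Delta(t,\lambda)\ll e^{-\delta\mu}$.
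\end{proposition}

\begin{proof}
By \eqref{eq:apriori} we may assume that $\mu$ is large, and then that $s=t-\lambda>0$. Put $N=e^{\kappa\mu}$.

Suppose first that $\lambda\le ns$, so that $\lambda\le n\mu$. Let $Y$ be the set in the definition of $\pi_\Delta(t,\lambda)$. Subdivide $[0,1]$ into intervals of level $s$, and let $Y_1$ be the union of those meeting $Y$. We claim that $|Y_1|\ll N^{-c}$, with $c>0$ depending only on $n$.

Let $b\in\GL(\cR)$ be multiplication by $N^{-1}$ on $\cZ$ and by $N^{A_2}$ on $\cZ'$. Here $A_2$ is chosen below, and $\kappa=1/(A_2+1)$. The map $b$ commutes with $H$. Let $\zeta\in Y_1$. For some $i$ there are $0\ne w\in\bigwedge^i\Delta(s,\zeta)$ and $|\zeta_1|\le1$ with $\|a_\lambda u(\zeta_1)w\|\le e^{-\lambda}$. Then $\|w\|\ll1$. The weights on $\cZ'$ lie in $\{-1,0,1\}$, so the $\cZ'$-component of $w\otimes w$ has norm $O(e^\lambda e^{-2\lambda})$. Thus $b(w\otimes w)$ is a nonzero vector of $a_su(\zeta)bg\cR_\ZZ$ of norm $O(N^{-1})$.

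The claim will follow from (F4) once we check its hypothesis. Let $\cE\subset\cR$ be rational of dimension $j\geq1$, and put $\ell=\dim\cR$ and $\omega=gw_\cE$. Write $\omega=\omega_0+\omega_1+\omega_2$ as follows: $\omega_0\in(\bigwedge^j\cZ)^H$, $\omega_1$ lies in the invariant complement of this space in $\bigwedge^j\cZ$, and $\omega_2$ is a sum of products with at least one factor in $\cZ'$. By \eqref{eq:sup},
\[
\sup_{0\le\zeta\le1}\|a_su(\zeta)b\,\omega\|\gg N^{-\ell}\big(\|\omega_0\|+e^s\|\omega_1\|+N^{A_2}\|\omega_2\|\big).
\]
If $\|\omega\|\ge N^\ell$, the right side is $\gg1$. Otherwise $\|w_\cE\|\le N^C$ for some $C=C(n)\ge1$. Lemma \ref{lem:eff}, applied with $N^C$, gives $\|\omega_1+\omega_2\|\ge N^{-CA_1}$. Since $e^s\ge N^{A_2}$, the right side is again $\gg1$ if $A_2\ge\ell+CA_1$ for every $i$. This proves the claim.

Let $0<\eta<1$. Suppose that one of the intervals making up $Y_1$ contains a point with $\alpha(\Delta(s,\zeta))\le he^{\eta\lambda}$. Then Lemma \ref{lem:few}, for the definite line $\RR e_0$, shows that $Y$ has relative measure $O(e^{(2^n+1)\eta\lambda-\lambda})$ in that interval. The rest of $Y$ is covered by Lemma \ref{lem:late}. Hence
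\[
\pi_\Delta(t,\lambda)\ll_\eta e^{(2^n+1)\eta\lambda}e^{-c\kappa\mu}+e^{-\eta^2\lambda/16}.
\]
As $\mu\le\lambda\le n\mu$, a small $\eta$ gives the result.

If $\lambda>ns$, then $\mu=s$. The pair $((n+1)s,ns-c_0)$ falls under the first case, and its value of $\mu$ is at least $s$. Proposition \ref{prop:top} with a small $\vep$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:tail}
Assume that $\max(p,q)\ge3$ or that {\rm(D)} holds. Fix a standard frame and a bounded set $B\subset\Xi$. There are $\delta,C>0$ such that, for all $t,\lambda\ge0$ and all $g\in\SL_n(\RR)$ preserving $\q$ and $\lin$,
\begin{equation}\label{eq:tail}
\Pi_{g\ZZ^n}(t,\lambda)\ll\|g\|^Ce^{-\delta\mu}.
\end{equation}
Moreover, for every $\vep>0$,
\begin{equation}\label{eq:first}
\int_B\alpha(a_tu_\xi g\ZZ^n)\,d\xi\ll_\vep\|g\|^\vep\,\alpha(g\ZZ^n).
\end{equation}
\end{theorem}

\begin{proof}
If $\max(p,q)\ge3$, then $\Xi$ contains a definite plane, and \eqref{eq:tail} follows from Proposition \ref{prop:def}. Assume (D). Let $A$ be large in terms of $A_0$ and $n$, take $\kappa$ from Proposition \ref{prop:avoid}, and put $N=e^{\kappa\mu}$. By \eqref{eq:fub} and \eqref{eq:apriori}, we may assume that $N$ is large and $\|g\|\le N^{1/2}$.

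The matrix $g$ fixes every element of $\I$. So Lemma \ref{lem:slice} gives, for nonzero integral $P$,
\[
\sup_{\xi\in B_1}\dist\big(P\circ(u_\xi g)^{-1},\I_1\big)\gg\|g\|^{-2}\dist(P,\I)\gg N^{-1}\|P\|^{-A_0}.
\]
This distance is the norm of a polynomial map of degree at most four in $\xi$. By the Remez inequality, it is less than $(N\|P\|)^{-A}$ on a set of measure $O\big((N^{1-A}\|P\|^{A_0-A})^{1/4}\big)$. Summing over $P$, we see that $u_\xi g$ is $(A,N)$-generic outside a subset of $B_1$ of measure $O(1/N)$. In \eqref{eq:fub}, use \eqref{eq:apriori} on that subset and Proposition \ref{prop:avoid} elsewhere. This proves \eqref{eq:tail}.

Finally, the left side of \eqref{eq:first} is $\ll\alpha(g\ZZ^n)\big(1+\int_0^\infty\Pi_{g\ZZ^n}(t,\lambda)\,d\lambda\big)$. By \eqref{eq:apriori} and \eqref{eq:tail}, the last integral is
\[
\ll_\vep\int_0^\infty\min(e^{\vep\mu},\|g\|^Ce^{-\delta\mu})\,d\mu\ll_\vep\|g\|^{C\vep/\delta}.\qedhere
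\]
\end{proof}

\section{Passage from dynamics to counting}\label{sec:count}

\subsection{Exceptional subspaces}

\begin{lemma}\label{lem:exc}
There are at most countably many exceptional subspaces. If $M$ is one, then the vectors of $E_M$ with $(\q,\lin)$ in a bounded set lie within bounded distance of $M$. Let $G_M$ be the closure of the image of $E_M\cap\ZZ^n$ in $E_M/M$. The limit $c_M(I,J)$ exists, and
\[
c_M(I,J)=m_M\{z\in G_M:\q(z)\in I,\ \lin(z)\in J\}
\]
for a Haar measure $m_M$ on $G_M$ that does not depend on $I,J$.
\end{lemma}

\begin{proof}
The space $M$ is maximal totally isotropic in $V$. So $M=E_M\cap E_M^\perp\cap V$, which proves countability. The forms $\q$ and $\lin$ descend to $M^\perp/M$. There the kernel of $\lin$ is $(M^\perp\cap V)/M$, on which $\q$ is definite. Hence $(\q,\lin)$ is proper on $M^\perp/M$.

The group $G_M$ is a locally finite union of affine subspaces. The displayed set is bounded and is semialgebraic in each of them, so its boundary in $G_M$ is null. The formula now follows from \eqref{eq:weyl}.
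\end{proof}

Enumerate the exceptional subspaces as $M_1,M_2,\dots$, where the list may be finite or empty. Let $\ZZ^n_{(j)}$ be the set of integral vectors outside $\bigcup_{i\le j}E_{M_i}$. Let $\widetilde\phi_j(t,\xi)$ be the sum of $\phi(a_tu_\xi v)$ over $v\in\ZZ^n_{(j)}$.

\begin{proposition}\label{prop:upper}
Assume the hypotheses of Theorem \ref{thm:main} or of Theorem \ref{thm:low}{\rm(2)}. For a standard frame, and for $\phi$ and $B$ as in Corollary \ref{cor:trunc},
\[
\lim_{j\to\infty}\limsup_{t\to\infty}\int_B\widetilde\phi_j(t,\xi)\,d\xi\le\vol(B)\int\phi .
\]
\end{proposition}

\begin{proof}
Write $\widetilde\phi=\widetilde\phi(a_tu_\xi\ZZ^n)$. For large $K$,
\[
\widetilde\phi_j\le\min(\widetilde\phi,K)+\big(\min(\widetilde\phi,e^t/K)-K\big)_++\widetilde\phi_j\,\mathbf 1_{\{\widetilde\phi>e^t/K\}} .
\]
By Corollary \ref{cor:trunc}, the limit of the integral of the first term is at most $\vol(B)\int\phi$. Since $\widetilde\phi\ll\alpha$ by (F2), the bound \eqref{eq:tail} shows that the integral of the second term is
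\[
\ll\int_K^{e^t/K}x^{-1}\min(x,e^t/x)^{-\delta}dx\ll K^{-\delta}.
\]
It remains to show that, for fixed $K$ and large $j$, the integral of the third term tends to zero.

Suppose that $\widetilde\phi>e^t/K$. Let $E$ be the span of the $v\in\ZZ^n$ with $\phi(a_tu_\xi v)\ne0$. By (F2), $\|a_tu_\xi w_E\|\ll Ke^{-t}$. So $\|w_E\|\ll K$, and $E$ belongs to a finite list independent of $t$ and $\xi$. Put $M=E\cap E^\perp\cap V$. This space is totally isotropic, so $\dim M\le d-2$. If $\dim M=d-2$, then $M$ is exceptional and $E\subset E_M$. In that case $\widetilde\phi_j=0$ once $j$ is large.

Now let $\dim M\le d-3$. By \eqref{eq:near}, the vector
\[
u_\xi^{-1}e_-=e_--\xi-\tfrac12\q(\xi)e_+\in V
\]
is within $O_K(e^{-t})$ of both $E$ and $E^\perp$, hence of $M$. The image of $M$ in $V/\RR e_+$ has codimension at least two. So these $\xi$ form a set of measure $O_K(e^{-2t})$. Since $\widetilde\phi\ll e^t$ by \eqref{eq:lip}, their contribution tends to zero.
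\end{proof}

\subsection{Vectors near the radical}
In a standard frame, let $y:\RR^n\to\Xi$ be a linear projection that annihilates $e_\pm$. Then $(x_-,y,\q,\lin)$ is a coordinate system on $\{x_->0\}$. For some constant $c>0$,
\begin{equation}\label{eq:coord}
dv=c\,x_-^{-1}dx_-\,dy\,d\q\,d\lin,\qquad a_tu_\xi:(x_-,y,\q,\lin)\mapsto(e^{-t}x_-,\ y+x_-\xi,\ \q,\ \lin).
\end{equation}
Put $\xi(v)=-y(v)/x_-(v)$. Let $\mathcal S$ be a subset of a lattice $\Delta$ on which $\q,\lin$ are bounded and $x_-\asymp R=e^t\ge1$. For $v\in\mathcal S$, the vector $a_tu_\xi v$ is bounded whenever $\|\xi-\xi(v)\|\le1/R$. If $\mathcal T$ contains the $1$-neighbourhood of $\xi(\mathcal S)$, then (F2) gives
\begin{equation}\label{eq:crude}
\#\mathcal S\ll R^{d-2}\int_{\mathcal T}\alpha(a_tu_\xi\Delta)\,d\xi .
\end{equation}

\begin{proposition}\label{prop:rad}
Assume that $\max(p,q)\ge3$ or that {\rm(D)} holds. There is $c>0$ such that, for all $\vep>0$, the number of vectors counted by $\N_{T,I,J}(\q,\lin)$ with $\dist(v,V_0)<\vep T$ is $O(\vep^cT^{d-2}+T^{d-3})$.
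\end{proposition}

\begin{proof}
There are $O(T^r)=O(T^{d-3})$ such vectors within a fixed distance $R_0$ of $V_0$. By dyadic summation it suffices to prove the following, for some $0<c<1$. If $R_0\le R\le T$ and $\rho=T/R$, then the set $\mathcal S$ of $v\in\ZZ^n$ with $\q,\lin$ bounded, $\|v\|\asymp T$ and $\dist(v,V_0)\asymp R$ has $O(T^{d-2}\rho^{-c})$ elements.

Choose finitely many standard frames whose vectors $e_+$ span $V$ modulo $V_0$. The vectors of $\mathcal S$ are within bounded distance of $V$. So, if $R_0$ is large, each satisfies $|x_-(v)|\asymp R$ in one of these frames. After changing signs, we may fix a frame and assume that $x_-\asymp R=e^t$ on $\mathcal S$. If $r=0$, then $\rho\asymp1$ and $\xi(\mathcal S)$ is bounded, so \eqref{eq:crude} and \eqref{eq:first} finish the proof.

Let $r\ge1$. The set $\mathcal S$ is covered by $O(\rho^{r-1})$ tubes $\{\beta y_0+O(R):|\beta|\ll T\}$, where $y_0\in V_0$ is a unit vector. Fix one tube. Its vectors in $\mathcal S$ satisfy $\q(v)=2\beta\langle v,y_0\rangle+O(R^2)$, and $|\beta|\asymp T$ if $\rho$ is large. Hence
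\begin{equation}\label{eq:z}
|\langle v,y_0\rangle|\ll R/\rho ,
\end{equation}
which is also true when $\rho$ is bounded.

We have $y_0\in W$. Choose an isotropic $y_0^*\in W$ with $\langle y_0,y_0^*\rangle=1$. Then $y_0$, $y_0^*$ and the space $V_1$ form a second frame. Denote its diagonal group by $a'_\tau$. Its unipotent elements
\[
n_xv=v+\langle v,y_0\rangle x-\big(\langle v,x\rangle+\tfrac12\q(x)\langle v,y_0\rangle\big)y_0\qquad(x\in V_1)
\]
preserve $\q$ and $\lin$, and $u_{\beta y_0}=n_{-\beta e_+}$. By Witt's theorem we may take these frames to be images of a single one under a bounded family of isometries of $W$. So the estimates below are uniform in $y_0$.

Let $\|x\|\le c_1\rho$, with $c_1>0$ small. By \eqref{eq:z}, $n_xv=v+O(T)y_0+O(c_1R)$. So $x_-(n_xv)\asymp R$, and $\xi(n_xv)$ is within bounded distance of a segment $\{\beta y_0:|\beta|\ll\rho\}$. By \eqref{eq:crude} for the lattice $n_x\ZZ^n$, the number of vectors of $\mathcal S$ in the tube is
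\[
\ll R^{d-2}\int_{|\beta|\ll\rho}\int_B\alpha(a_tu_\xi n_{x-\beta e_+}\ZZ^n)\,d\xi\,d\beta
\]
for a fixed ball $B$. Average over $x$ and use \eqref{eq:first}. For any $\vep_1>0$, this number is then
\[
\ll R^{d-2}\rho^{1+\vep_1}\bar\alpha,
\]
where $\bar\alpha$ is the average of $\alpha(n_x\ZZ^n)$ over a ball $\|x\|\le C\rho$ in $V_1$.

We bound the proportion of this ball on which $\alpha(n_x\ZZ^n)\ge K$ in two ways. As $n_0$ is the identity, (F4) applies to each lattice $\bigwedge^i\ZZ^n$ and gives $O(K^{-c_2})$ for some $0<c_2<1$. On the other hand, with $\tau=\log\rho$ we have $n_x=a'_\tau n_{x/\rho}a'_{-\tau}$ and $\alpha(a'_{-\tau}\ZZ^n)\ll\rho$. The space $V_1$ contains a definite plane. So Proposition \ref{prop:def}, for the second frame, gives $O((\rho/K)^{1+\delta})$. Using the first bound for $K\le\rho^{1+c_2}$ and the second for larger $K$, we get $\bar\alpha\ll\rho^{1-c_3}$ with $c_3>0$.

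Take $\vep_1=c_3/2$ and sum over the tubes. Since $r+1\le d-2$,
\[
\#\mathcal S\ll R^{d-2}\rho^{r+1-c_3/2}\le T^{d-2}\rho^{-c_3/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:low}}
On $\RR^n\times\RR^{1+k}$ consider the measures
\[
\nu_T=T^{2-d}\sum_{v\in\ZZ^n}\delta_{(v/T,\ (\q,\lin)(v))},\qquad\nu=\sigma\times\mathrm{Lebesgue}.
\]
Let $\nu_T^{j}$ be defined like $\nu_T$, with $\ZZ^n_{(j)}$ in place of $\ZZ^n$. We claim that, for continuous $\Psi\ge0$ with compact support in $(\RR^n\setminus V_0)\times\RR^{1+k}$,
\begin{equation}\label{eq:vague}
\liminf_{T\to\infty}\nu_T(\Psi)\ge\nu(\Psi),\qquad\lim_{j\to\infty}\limsup_{T\to\infty}\nu^j_T(\Psi)\le\nu(\Psi).
\end{equation}
The first inequality needs only (B). For the second we assume the hypotheses of Proposition \ref{prop:upper}.

Fix a standard frame, a box $B\subset\Xi$ and a function $\phi_1\ge0$ in $C_c((0,\infty)\times\RR^{1+k})$. Consider first
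\begin{equation}\label{eq:test}
\Psi(v,z)=x_-(v)^{2-d}\,\phi_1(x_-(v),z)\,\mathbf 1_B(\xi(v)).
\end{equation}
Take $\chi\ge0$ in $C_c(\Xi)$ with integral one, and put $\phi=\phi_1(x_-,\q,\lin)\chi(y)$. By \eqref{eq:coord}, $\nu(\Psi)=\vol(B)\int\phi$. Also, with $T=e^t$,
\[
\int_\Xi\phi(a_tu_\xi v)\,d\xi=x_-(v)^{2-d}\,\phi_1\big(x_-(v)/T,\q(v),\lin(v)\big),
\]
and the integrand is supported within $O(1/T)$ of $\xi(v)$. If $B^-$ and $B^+$ are slightly smaller and slightly larger concentric boxes, then for large $T$,
\[
\nu_T(\Psi)\ge\int_{B^-}\widetilde\phi(a_tu_\xi\ZZ^n)\,d\xi,\qquad\nu_T^j(\Psi)\le\int_{B^+}\widetilde\phi_j(t,\xi)\,d\xi .
\]
So Corollary \ref{cor:trunc} and Proposition \ref{prop:upper} prove \eqref{eq:vague} for functions of the form \eqref{eq:test}.

On compact sets, the support of $\nu_T$ approaches $\mathcal C\times\RR^{1+k}$. The half-spaces $\{x_->0\}$ of the standard frames cover $\mathcal C\setminus V_0$, and $(x_-,\xi)$ are coordinates on $\mathcal C$ in each of them. Use a partition of unity and approximate by step functions in $\xi$. This bounds a general $\Psi$ from above and below, on the support of $\nu_T$ for large $T$, by finite sums of functions \eqref{eq:test} whose $\nu$-integrals are arbitrarily close. The claim follows.

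The set $\mathcal U=\{\|v\|<1\}\times I\times J$ is open, its boundary is $\nu$-null, and $\nu(\mathcal U)=C(\q,\lin)|I|\,|J|$. The subspaces $V_0$ and $M_i$ are $\sigma$-null. Approximate $\mathbf 1_{\mathcal U}$ from below by functions $\Psi$ that vanish near $V_0\cup M_1\cup\dots\cup M_j$. By Lemma \ref{lem:exc}, $\nu_T(\Psi)=\nu^j_T(\Psi)$ for large $T$. Hence, under (B),
\begin{equation}\label{eq:lower}
\liminf_{T\to\infty}\nu^j_T(\mathcal U)\ge\nu(\mathcal U)\qquad\text{for every }j\ge0 .
\end{equation}
The case $j=0$ proves Theorem \ref{thm:low}(1).

Now assume the hypotheses of Proposition \ref{prop:upper}. Approximate $\mathbf 1_{\mathcal U}$ from above away from $V_0$, and use Proposition \ref{prop:rad} near $V_0$. By \eqref{eq:vague},
\begin{equation}\label{eq:upper}
\lim_{j\to\infty}\limsup_{T\to\infty}\nu^j_T(\mathcal U)\le\nu(\mathcal U).
\end{equation}
For $M\ne M'$, the counted vectors in $E_M\cap E_{M'}$ lie within bounded distance of $M\cap M'$. There are $O(T^{d-3})$ of them. Therefore
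\[
T^{2-d}\N_{T,I,J}(\q,\lin)=\nu_T^j(\mathcal U)+\sum_{i\le j}c_{M_i}(I,J)+o(1)\qquad(T\to\infty).
\]
With \eqref{eq:upper}, this shows that the left side is bounded, and so the series converges. Letting $j\to\infty$ and using \eqref{eq:lower} and \eqref{eq:upper}, we obtain Theorem \ref{thm:low}(2). If $\max(p,q)\ge3$, there are no exceptional subspaces, and we obtain Theorem \ref{thm:main}.\qed

\section{Counter-examples}\label{sec:counter}

The counter-examples come from very good rational approximations, as in \cite{EMM,HLM}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $g_0\in\GL_n(\RR)$ such that $g_0^{-1}V=\RR^d\times\{0\}$ and the restriction of $\pm\q^{g_0}$ to this space is one of
\[
x_1x_2,\qquad x_1x_2-x_3^2,\qquad x_1x_2-x_3x_4 .
\]
Each of these has $\gg T^{d-2}\log T$ zeros of norm less than $T$ in $\ZZ^d$. This is clear for the first. For the other two, use the zeros $c(a^2,b^2,ab)$ and $(ac,be,ae,bc)$ with $a,b$ positive and coprime, and let the remaining $r$ coordinates be arbitrary.

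Clearing denominators, we get $\N_{T,I,J}(\q^g,\lin^g)\gg_gT^{d-2}\log T$ for every $g$ in the dense set $g_0\GL_n(\QQ)$ and all large $T$. Thus, for every $j$, the open set
\[
\{g:\ \N_{T,I,J}(\q^g,\lin^g)>jT^{d-2}\text{ for some }T>j\}
\]
is dense.

Let $P\ne0$ be a rational form. Its $\GL_n(\RR)$-orbit spans all quadratic forms, so $P\circ g^{-1}\in\I$ is a proper algebraic condition on $g$. For a rational subspace $E\neq0$, the condition that $\q^g|_E$ be degenerate is also proper and algebraic. Outside these countably many sets, (B) holds and there is no exceptional subspace. Baire's theorem completes the proof.
\end{proof}

\begin{remark}\label{rem:ae}
For a ball $\mathcal B\subset\GL_n(\RR)$, the same spanning property gives $\sup_{g\in\mathcal B}\dist(P\circ g,\I)\gg\|P\|$. By the Remez inequality and the Borel--Cantelli lemma, $(\q^g,\lin^g)$ satisfies (D) for almost every $g$. Almost every such system also has no exceptional subspace.
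\end{remark}

For a single irrational form of signature $(2,2)$ there are at most four rational isotropic planes \cite{EMM2}. The last example shows that this finiteness does not extend to systems.

\begin{example}\label{ex}
Write the vectors of $\RR^6$ as $(a,b)$ with $a,b\in\RR^3$. Put $\ell(a)=a_1+\sqrt2\,a_2$ and $\omega=(1,0,\sqrt3)$, and let
\[
\q(a,b)=\det(a,b,\omega)+\ell(a)^2+\ell(b)^2,\qquad\lin(a,b)=(\ell(a),\ell(b)).
\]
Since $\ell(\omega)\ne0$, the form $\q$ is non-degenerate and $(p,q)=(2,2)$. Consider a rational element of $\I$. Restricting it to $b=0$, to $a=0$ and to $a=b$ shows that it is a multiple of $\det(a,b,\omega)$, hence zero. So (B) holds. As the coefficients are algebraic, (D) holds too.

For coprime integers $u_1,u_2$, the plane $M=\{(u_1a,u_2a):\ell(a)=0\}$ is contained in the rational subspace $\{(u_1a,u_2a):a\in\RR^3\}$ and is orthogonal to it. Thus there are infinitely many exceptional subspaces. By Lemma \ref{lem:exc}, each has $c_M(I,J)>0$ when $0\in I$ and $0\in J$.
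\end{example}

\end{document}
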